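\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,array}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\title[The exceptional set in Cassels's theorem]{A short determination of the
exceptional set in Cassels's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassels proved in 1969 that the cyclotomic integers whose conjugates all satisfy
$|z|^2<5.01$ make up three one-parameter families and finitely many further
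equivalence classes. Bajpai, Das, Kedlaya, Le, Lee, Leudi\`ere and Mello found the
33 further classes by a long case analysis and a computer search. We give a short
proof of their theorem. Like theirs, it starts from the list of possible values of
$|\alpha|^2$ due to Robinson and Wurtz. We then solve each equation
$\alpha\ol\alpha=c$ by hand, using correlation identities and a Frobenius symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setup}

A \emph{cyclotomic integer} is a finite sum of roots of unity. Its \emph{house} is
the largest absolute value of a conjugate, and, in the terminology of \cite{BDK},
its \emph{castle} is the square of the house. Two cyclotomic integers are
\emph{equivalent}, written $\alpha\equiv\beta$, if one is a conjugate of the other
multiplied by a root of unity. Equivalent numbers have the same castle.

By Kronecker's theorem, castle $1$ characterizes the roots of unity. R.~M.~Robinson
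\cite{robinson} made five conjectures on what happens up to castle $5$. Cassels
\cite{cassels} showed that three families account for all but finitely many classes
in this range, and the remaining classes were determined in \cite{BDK}, which thereby
settled the last of the conjectures. A qualitative classification for an arbitrary
bound on the castle has since been given in \cite{BDKM}. The purpose of this paper is
to give a short proof of the main theorem of \cite{BDK}.

We write $\zeta_n=e^{2\pi i/n}$, $K_n=\QQ(\zeta_n)$, $\omega=\zeta_3$ and
$\tau=(1+\sqrt5)/2$. The \emph{minimal level} of $\alpha$ is the least $n$ such that
$K_n$ contains an element equivalent to $\alpha$. We also put
\[
c_N=3+\zeta_N+\zeta_N^{-1}=1+4\cos^2\tfrac{\pi}{N},\qquad d_q=|1-\zeta_q|^2 .
\]

\subsection{The theorem of Cassels}

Here is Cassels's theorem in the explicit form of \cite[Theorem~1.2]{BDK}.

\begin{theorem}\label{T:main}
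A cyclotomic integer of castle less than $5.01$ is either equivalent to an entry of
Table~\ref{tab:main} or belongs to one of the following families:
\begin{enumerate}
\item the sums of at most two roots of unity;
\item the numbers equivalent to $1+\xi-\xi^{-1}$, with $\xi$ a root of unity;
\item the numbers equivalent to $(\zeta_5+\zeta_5^4)+(\zeta_5^2+\zeta_5^3)\xi$, with
$\xi$ a root of unity.
\end{enumerate}
The entries of the table have castle at most $5$, are pairwise inequivalent, and
belong to none of the three families.
\end{theorem}

Since $\zeta_5+\zeta_5^4=\tau^{-1}$ and $\zeta_5^2+\zeta_5^3=-\tau$, the classes in
families (2) and (3) are represented respectively by
\[
A_N=1+2i\cos\tfrac{\pi}{N},\qquad B_N=\tau+\tau^{-1}\zeta_N\qquad(N\ge1),
\]
and $|A_N|^2=|B_N|^2=c_N$. We call $\alpha$ \emph{covered} if it belongs to one of
the families or is equivalent to an entry of the table. The last column of the table
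uses the abbreviations
\[
[a,b]=\tfrac{\sqrt a+\sqrt{-b}}2,\qquad \beta_7=\tfrac{-1+\sqrt{-7}}2,\qquad
\beta_{15}=\tfrac{\sqrt5+\sqrt{-3}}2,\qquad t_j=\zeta_7^j+\zeta_7^{-j}.
\]

\begin{table}[t]
\caption{The exceptional classes. The third column gives the representative from
\cite{BDK}, with $\zeta$ a primitive root of unity of the stated minimal level. The
first column gives $|\alpha|^2$ up to conjugacy.}\label{tab:main}
\small\renewcommand{\arraystretch}{1.12}
$\begin{array}{c|c|l|l}
|\alpha|^2&\text{Level}&\alpha&\text{Equivalent form}\\ \hline
c_1=5&11&1+\zeta+\zeta^2+\zeta^4-\zeta^5+\zeta^7&[9,11]\\
&19&1+\zeta+\zeta^4+\zeta^7+\zeta^8+\zeta^9+\zeta^{10}+\zeta^{12}+\zeta^{14}&[1,19]\\
&20&1+\zeta+\zeta^3-\zeta^4&\zeta_5+i\zeta_5^2-i\zeta_5^3-\zeta_5^4\\
&24&1+\zeta+\zeta^5-\zeta^6&\sqrt2+\sqrt{-3}\\
&31&1+\zeta+\zeta^3+\zeta^8+\zeta^{12}+\zeta^{18}&\\
&51&1+\zeta^3-\zeta^{10}+\zeta^{15}+\zeta^{21}+\zeta^{24}+\zeta^{30}+\zeta^{33}+\zeta^{39}&[3,17]\\
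&84&1-\zeta^4-\zeta^{13}-\zeta^{16}+\zeta^{19}+\zeta^{21}+\zeta^{22}+\zeta^{31}&[14,6]\\
&91&1+\zeta^7+\zeta^{14}-\zeta^{17}+\zeta^{21}+\zeta^{42}-\zeta^{69}+\zeta^{70}-\zeta^{82}&[13,7]\\ \hline
c_{33}&33&1+\zeta^6-\zeta^8+\zeta^{21}&1+\zeta_{11}^6+\zeta_{11}^{10}-\omega^2\zeta_{11}^8\\
c_{28}&28&1+\zeta-\zeta^3-\zeta^{11}&1+i(\zeta_7+\zeta_7^3+\zeta_7^4)\\
c_{22}&33&1+\zeta^6-\zeta^7-\zeta^{10}&1+\zeta_{11}^6-\omega(\zeta_{11}^7+\zeta_{11}^{10})\\
c_{21}&21&1-\zeta-\zeta^5+\zeta^{18}&1+\zeta_7^4-\omega\zeta_7-\omega^2\zeta_7^5\\
c_{14}&28&1+\zeta-\zeta^3+\zeta^4&t_2+it_1\\
\frac{5+\sqrt{21}}2&21&1-\zeta+\zeta^6+\zeta^{18}&(\sqrt3+\sqrt7)/2\\
c_{12}&60&1-\zeta^3-\zeta^6-\zeta^8&1+i\beta_{15}\\
c_{11}&11&1+\zeta+\zeta^2+\zeta^5&\\
c_{10}&35&1-\zeta^6+\zeta^7+\zeta^{10}+\zeta^{15}+\zeta^{17}+\zeta^{22}&1+\tau\beta_7\\
c_{10}&40&1-\zeta^3+\zeta^7+\zeta^{10}&\tau+\sqrt{-2}\\
c_{10}&60&1-\zeta^3-\zeta^5-\zeta^8&2\cos\frac{\pi}{30}+2i\sin\frac{2\pi}{15}\\
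c_8&24&1+\zeta+\zeta^7&1+\sqrt2\,\omega\\
\frac{5+\sqrt{13}}2&13&1+\zeta+\zeta^4&\\
c_7&21&1-\zeta-\zeta^4+\zeta^{12}&t_1-\omega t_2\\ \hline
c_6=4&7&(1+\zeta_7+\zeta_7^3)^2&\beta_7^2\\
&28&(1+i)(1+\zeta_7+\zeta_7^3)&\sqrt2\,\beta_7\\
&39&1-\zeta^2-\zeta^5-\zeta^8-\zeta^{11}-\zeta^{20}-\zeta^{32}&[3,13]\\
&55&1-\zeta-\zeta^{16}+\zeta^{22}-\zeta^{26}-\zeta^{31}-\zeta^{36}&[5,11]\\
&60&(1+i)(1-\zeta_{15}+\zeta_{15}^{12})&\sqrt2\,\beta_{15}\\
&105&(1+\zeta_7+\zeta_7^3)(1-\zeta_{15}+\zeta_{15}^{12})&\beta_7\beta_{15}\\ \hline
d_7&21&1-\zeta-\zeta^{13}&1-\omega t_1\\ \hline
c_4=3&11&1+\zeta+\zeta^2+\zeta^4+\zeta^7&[1,11]\\
&13&1+\zeta+\zeta^3+\zeta^9&\\
&35&1-\zeta+\zeta^7-\zeta^{11}-\zeta^{16}&[5,7]\\ \hline
c_3=2&7&1+\zeta+\zeta^3&\beta_7
\end{array}$
\end{table}

\subsection{Prior results}

Let $\tr x$ denote the mean of the conjugates of $x$, so that
$\tr\zeta_m=\mu(m)/\varphi(m)$. The \emph{Cassels height} of a cyclotomic integer is
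$\calM(\beta)=\tr|\beta|^2$. Complex conjugation commutes with every automorphism of
a cyclotomic field, so identities between the numbers $|\beta|^2=\beta\ol\beta$ may
be conjugated freely.

We use Kronecker's theorems \cite{kronecker}: an algebraic integer whose conjugates
all have absolute value $1$ is a root of unity, and one whose conjugates all lie in
$[0,4]$ equals $2+v+\ol v$ for a root of unity $v$. Apart from these and textbook
facts on cyclotomic fields \cite{washington}, we quote two results.

\begin{lemma}[{Cassels \cite[Lemma~3]{cassels}}]\label{L:cassels}
A cyclotomic integer $\beta$ with $\calM(\beta)<2$ is a sum of at most two roots of
unity.
\end{lemma}

\begin{theorem}[{Robinson--Wurtz \cite[Theorems~1.2 and~1.3]{RW}}]\label{T:RW}
If the castle of a cyclotomic integer is less than $5.01$, then it equals
$2+\zeta_N+\zeta_N^{-1}$ or $c_N$ for some $N\ge1$, or $(5+\sqrt{13})/2$, or
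$(5+\sqrt{21})/2$.
\end{theorem}

(The bound in \cite{RW} is $5.04$, with one more value, approximately $5.0176$.)
Theorem~\ref{T:RW} is also the starting point of \cite{BDK}. It determines the
possible $|\alpha|^2$ but not the possible $\alpha$. Its proof is computer-assisted;
we use only its statement, and everything that follows can be checked by hand.

\subsection{Overview of the proof}

The argument of \cite{BDK} estimates the number of roots of unity needed to write
$\alpha$, and finishes with exhaustive searches in eight cyclotomic fields. It also
uses machine enumerations of subsets of cyclic groups, Mann's theorem on vanishing
sums, and the classifications in \cite{jones,CMS}. We make no direct use of any of
these. Instead we solve $\alpha\ol\alpha=c$ for each $c$ in Theorem~\ref{T:RW}.

Write $\alpha=\sum_j\eta_j\zeta_p^j$, with coefficients of level prime to $p$.
Cassels's formula expresses the sum of $\calM(\eta_i-\eta_j)$ over all pairs in terms
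of $\calM(\alpha)$. When $c$ is known, more is true: for \emph{each} $k$ we know the
number $\sum_j|\eta_{j+k}-\eta_j|^2$ exactly, and not just its trace. We apply this
at a prime $p$ dividing the level of $c$, which need not be the largest prime in the
level of $\alpha$. For $c=c_N$ and $k\ne0,\pm1$ the sum is $6$, and this leaves few
possibilities for the $\eta_j$, whatever field they lie in. For $c=4$ and $c=5$ we
use a second idea: a Frobenius automorphism fixes $\alpha$ up to a root of unity, so
it permutes the fibres of $j\mapsto\eta_j$. Each argument ends either with an
explicit $\alpha$ or in a small field where a count of ideals shows that the known
solutions are the only ones. Table~\ref{tab:cases} lists the cases.

\begin{table}[ht]
\caption{The cases in the proof of Theorem~\ref{T:main}.}\label{tab:cases}
\begin{tabular}{c|l|c}
Case&$c=|\alpha|^2$&Treated in\\ \hline
(a)&$2,\ 3,\ c_5,\ c_{10},\ c_{15},\ c_{30}$&\S\ref{S:a}\\
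(b)&$c_N$ or $d_N$, with $N\ne4$ not squarefree&\S\ref{S:b}\\
(c)&$c_N$ with $N$ squarefree and $N\nmid30$; $d_p$ with $p\ge7$ prime;
$\frac{5+\sqrt{13}}2$&\S\ref{S:c}\\
(d)&$4,\ 5$&\S\ref{S:d}
\end{tabular}
\end{table}

Several ingredients are borrowed. Decompositions and heights are due to Cassels
\cite{cassels}. Comparing coefficients in $\alpha\ol\alpha$ at primes outside the
level of $c$, and counting ideals, both appear in \cite[\S\S5--6]{BDK}, where the
second idea is traced to a suggestion of Elkies. Lemmas~\ref{L:two}
and~\ref{L:quadratic} and the removal of the prime $5$ in Lemma~\ref{L:even} have
counterparts in \cite[\S\S6--7]{BDK}, and the patterns of Lemma~\ref{L:patterns}
occur in \cite[\S5]{RW}. The Frobenius symmetry is the multiplier principle for
difference sets \cite{hall,turyn}, which also underlies the field descent of
\cite{schmidt}.

\section{The calculus of decompositions}

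\subsection{Small heights}

\begin{lemma}\label{L:height}
Let $\beta$ be a nonzero cyclotomic integer.
\begin{enumerate}
\item[(a)] We have $\calM(\beta)\ge1$. Equality holds if and only if $|\beta|=1$, that
is, if and only if $\beta$ is a root of unity. Otherwise $\calM(\beta)\ge\frac32$.
\item[(b)] If $1<\calM(\beta)\le\frac74$, then $\calM(\beta)$ is $\frac32$, $\frac53$
or $\frac74$, and $\beta$ is equivalent to the unit $\tau$, $2\cos\frac\pi7$ or
$2\cos\frac{\pi}{30}$ respectively.
\item[(c)] Suppose that $\beta$ is a sum of two or more nonzero cyclotomic integers
$a_j$ with $\sum|a_j|^2\in\{2,3\}$. Then either every $a_j$ is a root of unity, or
$\beta\equiv B_N$ for some $N$, or there are two terms and the $|a_j|^2$ are $1$
and~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{L:cassels}, Kronecker's theorem and the
formula $\calM(1+\zeta_m)=2+2\mu(m)/\varphi(m)$. In (c), suppose that some $a_j$ is
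not a root of unity. By (a) there are two terms and the sum is $3$. If neither term
is a root of unity, both have height $\frac32$. After conjugating, their absolute
values are $\tau$ and $\sqrt{3-\tau^2}=\tau^{-1}$, so $\beta\equiv B_N$.
\end{proof}

Two more facts will be used without comment. First, if three complex numbers of
absolute value $1$ have a sum of absolute value $1$, then two of them cancel, because
four unit vectors with sum zero form a rhombus. Second, if $\zeta$ is a root of unity
and $\zeta+\ol\zeta$ is an irrational element of $K_n$, then $\zeta\in K_n$.
Otherwise $K_n(\zeta)/K_n$ would be a quadratic extension of cyclotomic fields. The
nontrivial automorphism of such an extension multiplies each root of unity by one of
order at most $3$, so $\zeta^2$ would have order at most $3$ and $\zeta+\ol\zeta$
would be rational.

\subsection{Minimal level}

Let $n$ be odd or divisible by $4$, let $\alpha\in\ZZ[\zeta_n]$ be nonzero, and let
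$p$ be a prime factor of $n$. The \emph{$p$-decomposition}
$\alpha=\sum_{j\in\ZZ/p}a_j$ is defined as follows.
\begin{itemize}
\item If $p^2\mid n$, then $\ZZ[\zeta_n]=\bigoplus_j\zeta_n^j\ZZ[\zeta_{n/p}]$ is
graded by $\ZZ/p$, and $a_j$ is the component of degree $j$. Roots of unity are
homogeneous, complex conjugation negates degrees, and elements of nonzero degree have
trace zero.
\item If $p^2\nmid n$, then $a_j=\eta_j\zeta_p^j$ with $\eta_j\in\ZZ[\zeta_{n/p}]$.
The function $\eta$ on $\ZZ/p$ is unique up to an additive constant, which we choose
so that $0$ is a most frequent value.
\end{itemize}
In both cases put $S=\{j:a_j\ne0\}$ and $X=\#S$. Multiplying $\alpha$ by a root of
unity of $K_n$ translates the indices and multiplies the terms by roots of unity.

\begin{lemma}\label{L:level}
If $X\ge2$ and $\alpha$ is equivalent to an element of $K_m$, then $p$ divides $m$ to
at least the power to which it divides $n$. Hence $n$ is the minimal level of
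$\alpha$ if and only if $X\ge2$ for every $p\mid n$, and the minimal level divides
every such $m$.
\end{lemma}

\begin{proof}
We may take $m$ odd or divisible by $4$. Suppose that $z\alpha\in K_m$ for a root of
unity $z$, and that $p$ divides $m$ to a lower power than $n$. With $L=\lcm(m,n)$, we
have $z\in K_L$ and $z\alpha\in K_{L/p}$. So the $p$-decomposition of $\alpha$ in
$K_L$ has one term; but it has the same terms as the one in $K_n$. Conversely, if
$X=1$ then $\alpha$ is equivalent to an element of $K_{n/p}$.
\end{proof}

From now on, except in \S\ref{S:table}, $\alpha$ is a nonzero cyclotomic integer of
minimal level $n$, lying in $K_n$, and $c=|\alpha|^2$. Thus $X\ge2$ for every
$p\mid n$. We replace $\alpha$ by equivalent elements of $K_n$ whenever convenient,
so $c$ is specified only up to conjugacy.

\subsection{Correlations: prime power case}

For a $p$-decomposition and $k\in\ZZ/p$, put
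\[
C_k=\sum_j a_{j+k}\ol a_j,\qquad\text{so that}\quad c=\sum_kC_k .
\]
When $p^2\mid n$, the number $C_k$ is the component of $c$ of degree $k$. If $k\ne0$
is a difference of two elements of $S$ in exactly one way, then $C_k\ne0$; we call
such a $k$ a \emph{unique difference}. One exists when $X=2$ and $p$ is odd. When
$X=3$ and $p\ge5$, either all six differences are unique, or $S=\{j-h,j,j+h\}$ and
the unique differences are $\pm2h$.

\begin{lemma}\label{L:odd}
Suppose that $p$ is odd, $p^2\mid n$ and $c\in K_{n/p}$. Then $\sum|a_j|^2=c$ and
$X\ge3$. If $X=3$, then $p=3$ and at most one $a_j$ is a root of unity. In particular
$\tr c\ge4$.
\end{lemma}

\begin{proof}
We have $C_0=c$ and $C_k=0$ for $k\neq0$, so there is no unique difference. Thus
$X\ge3$, and $p=3$ if $X=3$. Suppose that $p=3$ and two terms are roots of unity. We
may assume $a_0=1$ and $|a_1|=1$. Then $C_1=a_1+a_2\ol a_1+\ol a_2=0$, so
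$0=a_1C_1-\ol C_1=a_1^2-\ol a_1$. Hence $a_1^3=1$, which is impossible since cube
roots of unity have degree $0$. The last assertion follows from
Lemma~\ref{L:height}(a).
\end{proof}

\begin{lemma}\label{L:two}
Suppose that $4\mid n$ and $c\in K_{n/2}$. In the $2$-decomposition put $x=|a_0|^2$,
$y=|a_1|^2$ and $\epsilon=a_0/|a_0|$. Then
\[
x+y=c,\qquad\alpha=\epsilon(\sqrt x\pm i\sqrt y),
\]
and $x\epsilon^2$, $y\epsilon^2$ are cyclotomic integers. If $x$ and $y$ are coprime,
then $\sqrt x$ is cyclotomic and $\alpha\equiv\sqrt x+i\sqrt y$. In particular, if
$c=c_N$ and $x$ or $y$ equals $1$, then $\alpha\equiv A_N$.
\end{lemma}

\begin{proof}
We have $C_0=c$, and $C_1=0$ says that $a_0$ and $a_1$ are perpendicular. Thus
$x\epsilon^2=a_0^2$ and $y\epsilon^2=-a_1^2$. If $x$ and $y$ are coprime, then
$\epsilon^2$ is a cyclotomic integer of absolute value $1$, hence a root of unity.
\end{proof}

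The next lemma, which applies to both kinds of decomposition, produces the families.

\begin{lemma}\label{L:families}
Suppose that $p$ is odd and $C_0\in\{2,3\}$. Suppose also that $C_k=0$ for all
$k\ne0$ outside one pair $\pm k_0$, and that $C_{k_0}$ is a root of unity. Then
$\alpha$ belongs to one of the three families.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:height}(c). If $X=2$, the absolute values of the two terms have
product $|C_{k_0}|=1$, so $\alpha$ is in family (1) or (3). Otherwise there are three
terms, all roots of unity. If $p=3$, two of the three summands of $C_{k_0}$ cancel.
If $p\ge5$, then $S=\{j-h,j,j+h\}$, $k_0=\pm2h$ and $C_h=0$. Either way
$a_{j+h}\ol a_j=-a_j\ol a_{j-h}$ for some $j$ and $h$, and so
$\alpha/a_j=1+\xi-\xi^{-1}$ with $\xi=a_{j+h}/a_j$.
\end{proof}

\subsection{Correlations: prime case}

Suppose that $p$ exactly divides $n$, and put
\[
R_k=\sum_j\eta_{j+k}\ol\eta_j=C_k\zeta_p^{-k},\qquad
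D_k=\sum_j|\eta_{j+k}-\eta_j|^2=2R_0-R_k-R_{-k}.
\]
If $c=\sum_k\gamma_k\zeta_p^k$ with $\gamma_k\in K_{n/p}$ and $\gamma_0$ real, then
there is a real number $\lambda$ with
\begin{equation}\label{eq:corr}
R_k=\gamma_k+\lambda,\qquad D_k=2\gamma_0-\gamma_k-\gamma_{-k}\qquad(k\in\ZZ/p).
\end{equation}
Adding up, we obtain the value of
\[
T=\sum_{i<j}|\eta_i-\eta_j|^2=D_1+\dots+D_{(p-1)/2}.
\]
Let $P$ be the number of pairs $i<j$ with $\eta_i\ne\eta_j$. By
Lemma~\ref{L:height}(a), $P\le\tr T$, and each pair with
$|\eta_i-\eta_j|\notin\{0,1\}$ adds at least $\frac12$ to the difference. The
\emph{pattern} of $\eta$ is the list of the sizes of its fibres. The largest size is
$p-X$, so
\begin{equation}\label{eq:P}
P\ge\tfrac12pX,\qquad P\ge X(p-X),
\end{equation}
and the second bound improves by $X-1$ if $\eta$ takes more than two values.

\begin{lemma}\label{L:patterns}
If $p\ge11$, $X\ge4$ and $P\le3p-1$, then either $p=13$, the pattern is $(9,4)$ and
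$P=36$, or $p=11$, the pattern is $(7,4)$, $(6,5)$, $(7,3,1)$ or $(7,2,2)$, and $P$
is $28$, $30$, $31$ or $32$ respectively.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:P} gives $X\le5$, and the second then gives
$(p,X)=(11,4)$, $(11,5)$ or $(13,4)$. In the last two cases a third value would give
$P\ge34$ or $P\ge39$. In the first, a fourth value would give $P\ge33$.
\end{proof}

\section{The known solutions}\label{S:table}

\subsection{The entries of the table}

We first prove the last sentence of Theorem~\ref{T:main}.

\begin{prop}\label{P:table}
The first two columns of Table~\ref{tab:main} are correct. The entries are pairwise
inequivalent, and none belongs to one of the three families.
\end{prop}

\begin{proof}
To reach the last column, write $\zeta$ as a product of roots of unity of prime power
order, factor out a root of unity, and evaluate quadratic Gauss sums. For example,
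with $\zeta=\zeta_7\zeta_{13}$ the entry of level $91$ becomes
\[
\zeta_{13}^4\bigl(\zeta_{13}+\zeta_{13}^3+\zeta_{13}^4+\zeta_{13}^9+\zeta_{13}^{10}
+\zeta_{13}^{12}-\zeta_7^3-\zeta_7^5-\zeta_7^6\bigr)=\zeta_{13}^4\,[13,7].
\]
The same substitution displays the $p$-decompositions. In each case $X\ge2$, so the
levels are minimal. The value of $|\alpha|^2$ is immediate from the last column or
from the $R_k$. For example, the form listed for $c_{33}$ has $R_0=4$,
$R_1=R_2=R_4=R_5=1$ and $R_8=1+\omega$, so
$|\alpha|^2=3+\omega\zeta_{11}^8+\ol\omega\zeta_{11}^{-8}$. No two entries agree in
both of the first two columns, so the entries are inequivalent.

A member of family (1) has castle at most $4$. If its squared absolute value is $2$,
$3$, $4$ or $d_7$, then its minimal level divides $4$, $3$, $1$ or $7$ respectively.
This excludes every entry. The numbers $d_7$, $(5+\sqrt{13})/2$ and $(5+\sqrt{21})/2$
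have conjugates below $1$, so are not conjugate to any $c_N$. It remains to compare
each entry in a row $c_N$ with $A_N$ and $B_N$, using Lemma~\ref{L:level}.

We have $A_N=1+\xi-\xi^{-1}$ with $\xi^2=-\zeta_N$. This lies in $K_4$ if $N=1$, and
in $K_{N/2}$ if $N\equiv2\pmod4$. For other $N$ its $2$-decomposition has the terms
$1$ and $\xi-\xi^{-1}$. So its minimal level is divisible by $4$ if $N$ is odd, by
$8$ if $4\mid N$, and by $16$ if $8\mid N$. No entry has a compatible level.

The minimal level of $B_N$ divides $\lcm(5,N)$. It is divisible by $5$ when
$5\nmid N$ and $N\ne2$, since we may take $\eta=(0,\zeta_N,-1,-1,\zeta_N)$ for $p=5$.
This leaves only the entry with $N=12$. The terms of its $2$-decomposition have
squared absolute values $1$ and $2$, while those of $B_{12}$ have $\tau^{\pm2}$.
\end{proof}

\subsection{Counting ideals}

By Kronecker's theorem,
\begin{equation}\label{eq:ideal}
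|\alpha|=|\alpha'|\ \text{ and }\ (\alpha)=(\alpha')\quad\Longrightarrow\quad
\alpha/\alpha'\text{ is a root of unity}.
\end{equation}
So a solution of $|\alpha|^2=c$ is determined up to equivalence by an ideal $\fa$
with $\fa\ol\fa=(c)$. In the fields that we need, there are no more such ideals than
the known solutions provide.

\begin{table}[ht]
\caption{The solutions of $|\alpha|^2=c$ in $\ZZ[\zeta_m]$. Here $E_M$ is the entry of
level $M$ in Table~\ref{tab:main} with the given $c$.}\label{tab:ideals}
\small\renewcommand{\arraystretch}{1.12}
$\begin{array}[t]{c|c|c|c|l}
c&\ell&m&(e,r)&\text{Classes}\\ \hline
2&2&105&(1,4)&B_3,\ E_7\\
3&3&105&(2,2)&1-\omega,\ E_{35}\\
3&3&11&(1,2)&E_{11}\\
3&3&13&(1,4)&E_{13}\\
c_5&5&105&(2,2)&1-\zeta_5\\
c_{10}&11&105&(1,4)&A_{10},\ E_{35}\\
c_{10}&11&60&(1,4)&A_{10},\ E_{60}\\
c_{15}&61&105&(1,2)&B_{15}\\
c_{15}&61&60&(1,4)&A_{15},\ B_{15}\\
c_{30}&31&105&(1,2)&B_{30}
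\end{array}
\qquad
\begin{array}[t]{c|c|c|c|l}
c&\ell&m&(e,r)&\text{Classes}\\ \hline
d_7&7&21&(2,2)&1-\zeta_7,\ E_{21}\\
c_7&13&21&(1,2)&E_{21}\\
c_{21}&421&21&(1,2)&E_{21}\\
c_{14}&29&28&(1,4)&A_{14},\ E_{28}\\
c_{28}&281&28&(1,2)&E_{28}\\
c_{11}&89&11&(1,2)&E_{11}\\
c_{22}&199&33&(1,4)&A_{22},\ E_{33}\\
c_{33}&19801&33&(1,2)&E_{33}\\
\frac{5+\sqrt{13}}2&3&13&(1,2)&E_{13}
\end{array}$
\end{table}

\begin{prop}\label{P:count}
For each row of Table~\ref{tab:ideals}, every $\alpha\in\ZZ[\zeta_m]$ with
$|\alpha|^2=c$ lies in one of the listed classes. Every $\alpha\in\ZZ[\zeta_{105}]$
with $|\alpha|^2=4$ is covered.
\end{prop}

\begin{proof}
In each row, the norm of $c$ from $\QQ(c)$ to $\QQ$ is the prime $\ell$. For $c=c_N$
this is seen from the classical formula in terms of Fibonacci numbers: the norm is
\[
\prod_{v\text{ of order }N}(\tau+\tau^{-1}v)=\prod_{d\mid N}F_d^{\,\mu(N/d)}
\qquad(N\ge3).
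\]
Hence $(c)=(\fp_1\cdots\fp_r)^e$ in $K_m$, where $efr=[K_m:\QQ(c)]$ and $f$ is the
order of $\ell$ modulo the part of $m$ prime to $\ell$. This gives the column
$(e,r)$.

If the $\fp_i$ are fixed by complex conjugation, at most one ideal satisfies
$\fa\ol\fa=(c)$. This is the case for $c_5$, as $5^3\equiv-1\pmod{21}$. Otherwise
there are $(e+1)^{r/2}$ such ideals, and complex conjugation fixes at most one of
them. So there is at most one class if $(e,r)=(1,2)$, and there are at most two if
$(e,r)=(1,4)$ or $(2,2)$. For $c=3$ and $m=13$, the Galois group permutes the four
primes cyclically, so the four ideals are conjugate and there is one class. Where two
classes are listed they are distinct, by Proposition~\ref{P:table} or, for $A_{15}$
and $B_{15}$, by the parity of the minimal level.

Finally, $\beta_{15}\equiv B_3$, so by the first row the four ideals of $K_{105}$
with $\fa\ol\fa=(2)$ are generated by $\beta_7,\ol\beta_7,\beta_{15},\ol\beta_{15}$.
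An ideal with $\fa\ol\fa=(4)$ is a product of two of these. So a solution for $c=4$
is equivalent to $2$, $\beta_7^2$, $\beta_7\beta_{15}$ or $\beta_{15}^2$, and
$\beta_{15}^2=-\ol\omega B_6$.
\end{proof}

\section{\texorpdfstring{Castles of level dividing $15$}{Castles of level dividing 15}}
\label{S:a}

Here we treat case (a). The castles $4$ and $5$ are postponed to \S\ref{S:d}.

\begin{prop}\label{P:a}
If $c\in\{2,3,c_5,c_{10},c_{15},c_{30}\}$, then $\alpha$ is covered. If $c=2$, then
$\alpha$ is equivalent to $\sqrt2$, $\beta_7$ or $\beta_{15}$, of minimal level $4$,
$7$ or $15$ respectively.
\end{prop}

\begin{proof}
All six numbers have the form $c_N$ and lie in $K_{15}$. Their traces are
$2,3,\frac52,\frac72,\frac{13}4,\frac{11}4$. By Lemma~\ref{L:odd}, no square of an
odd prime divides $n$.

\emph{Case $4\mid n$.} Apply Lemma~\ref{L:two}, with $\tr x\le\tr y$ by symmetry. If
$x=1$ then $\alpha\equiv A_N$; for $c=2$ this is $1+i\equiv\sqrt2$. Otherwise
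$\frac32\le\tr x\le\frac12\tr c\le\frac74$. So $x$ is a unit,
$\alpha\equiv\sqrt x+i\sqrt y$, and $c$ is $3$, $c_{10}$ or $c_{15}$. We use
Lemma~\ref{L:height}(b).
\begin{itemize}
\item If $c=3$, then $\alpha\equiv\tau+i\tau^{-1}=B_4$.
\item If $c=c_{10}$ and $\tr x=\frac32$, conjugate so that $x=\tau^2$. The conjugates
of $c$ are $3+\tau$ and $3-\tau^{-1}$, and only the first exceeds $x$. So $y=2$ and
$\alpha\equiv\tau+\sqrt{-2}$.
\item If $c=c_{10}$ and $\tr x=\frac53$, then $x\in K_7$ and $c\in K_5$ can be
conjugated independently. We can arrange $x>3>c$, which is absurd.
\item Otherwise $(\tr x,\tr y)$ is $(\frac74,\frac74)$ with $c=c_{10}$, or
$(\frac32,\frac74)$ with $c=c_{15}$. Then $\sqrt x,\sqrt y\in K_{60}$, and
Proposition~\ref{P:count} applies.
\end{itemize}

\emph{Case $p\mid n$ with $p\ge11$.} In \eqref{eq:corr} take $\gamma_0=c$ and the
other $\gamma_k$ zero. If $X\le3$, some $k$ is not a difference of elements of $S$,
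so $\lambda=0$; this contradicts the existence of a unique difference. Thus $X\ge4$.
Each $D_k=2c$ with $k\neq0$ has at most six nonzero terms, because $\tr2c\le7$ and
$2c\ne7$. So $P\le3(p-1)$. By Lemma~\ref{L:patterns}, $p$ is $11$ or $13$, $\eta$ has
one nonzero value $b$, and $P\ge\frac{14}5(p-1)$. From $P|b|^2=T=(p-1)c$ we get
$\calM(b)\le\frac54$. So $b$ is a root of unity, $n=p$ and $c=P/(p-1)$, which forces
$c=3$. Proposition~\ref{P:count} applies.

In the remaining case $n\mid105$, and Proposition~\ref{P:count} applies again.
\end{proof}

\section{Higher prime powers in the level of the castle}\label{S:b}

Next comes case (b).

\begin{prop}\label{P:b}
Suppose that $c=s+\zeta+\ol\zeta$, where $s\in\{2,3\}$ and $\zeta$ is a root of unity
whose order $N$ is neither squarefree nor equal to $4$. Then $\alpha$ is covered.
\end{prop}

\begin{proof}
Here $c$ is irrational, $\zeta\in K_n$ and $\tr c=s$. Choose a prime $p$ with
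$p^2\mid N$, so that $p^2\mid n$.

Suppose first that $\zeta\in K_{n/p}$. Then $p=2$ by Lemma~\ref{L:odd}, and
Lemma~\ref{L:two} gives $x+y=c$. If $s=2$, then $x=y=1$ and $c$ is rational. So
$s=3$. If neither $x$ nor $y$ is $1$, both have trace $\frac32$; then $c\in K_5$, so
$\zeta\in K_5$, which is false. Hence $\alpha\equiv A_N$.

Now suppose that $\zeta$ has nonzero degree, so that $C_0=s$. If $p$ is odd,
Lemma~\ref{L:families} applies. If $p=2$, then by Lemma~\ref{L:height}(c) we may
assume that $s=3$ and $\alpha=1+\beta$, where $\beta$ has degree $1$ and
$|\beta|^2=2$. Thus $\beta+\ol\beta=\zeta+\ol\zeta$, and squaring gives
\begin{equation}\label{eq:square}
\beta^2+\ol\beta^2=\zeta^2+\ol\zeta^2-2 .
\end{equation}
Proposition~\ref{P:a} leaves three possibilities for the class of $\beta$.

If $\beta\equiv\sqrt2$, then $\beta^2=2v$ for a root of unity $v$. By
\eqref{eq:square} no conjugate of $v$ has positive real part, so $v$ has order $2$,
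$3$ or $4$. Since $c$ is irrational the order is $3$, and
$\alpha\equiv1+\sqrt2\,\omega$.

Otherwise we may assume $\beta=z\beta_r$, with $r\in\{7,15\}$ and $z$ a root of
unity. By Lemma~\ref{L:level}, $r\mid n$. So $z$ has degree $1$, its order is
divisible by $4$, and the order $m$ of $w=-z^2$ is odd or divisible by $4$. By
\eqref{eq:square},
\begin{equation}\label{eq:trace}
\tr(w\beta_r^2)=1-\tr\zeta^2\ge\tfrac12 .
\end{equation}
The left side would vanish if $m$ had a square factor, so $m$ is odd and squarefree.
We have $\beta_7^2=(-3-\sqrt{-7})/2$ and $\beta_{15}^2=(1+\sqrt{-15})/2$. By the
evaluation of quadratic Gauss sums, $\tr(w\sqrt{-r})$ is $\pm r\tr w$ if $r\mid m$,
and is $0$ otherwise. So $\tr(w\beta_r^2)=\theta\mu(m)/\varphi(m)$, where
\[
\begin{array}{c|cc}
&r\nmid m&r\mid m\\ \hline
r=7&\theta=-\frac32&\theta\in\{2,-5\}\\
r=15&\theta=\frac12&\theta\in\{8,-7\}
\end{array}
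\]
The solutions of \eqref{eq:trace} are therefore
\[
(r,m,\tr\zeta^2)=(7,3,\tfrac14),\quad(15,15,0),\quad(7,7,\tfrac16),\quad
(15,1,\tfrac12).
\]
In each case $\alpha$, and hence $\zeta$, lies in $K_{4\lcm(r,m)}$. The first is
impossible, because $\zeta^2$ would have order $10$ and lie in $K_{84}$. So is the
second, because $\zeta\in K_{60}$ makes the order of $\zeta^2$ squarefree. In the
third, $\alpha\in K_{28}$ and $N=28$, so Proposition~\ref{P:count} applies. In the
fourth, $\alpha\equiv1+i\beta_{15}$.
\end{proof}

\section{Large primes in the level of the castle}\label{S:c}

This section treats case (c).

\begin{prop}\label{P:13}
If $c=(5+\sqrt{13})/2$, then $\alpha$ is covered.
\end{prop}

\begin{proof}
By Lemma~\ref{L:odd}, $p=13$ exactly divides $n$. We may take $\gamma_0=3$,
$\gamma_k=1$ for the six nonzero squares $k$, and $\gamma_k=0$ for the six
nonsquares. Then $R_k\ne0$ for at least six nonzero $k$, so $X\ge3$. Also $T=30$. By
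Lemma~\ref{L:patterns} and \eqref{eq:P}, $X=3$ and $P=T$. So $\eta$ has a single
nonzero value, which is a root of unity. Thus $n=13$, and Proposition~\ref{P:count}
applies.
\end{proof}

\subsection{Initial setup}\label{S:setup}

The other values in case (c) have the form
\[
c=s+u\zeta_p+\ol u\zeta_p^{-1},
\]
where $p\ge7$ is prime, $u$ is a root of unity of squarefree order prime to $p$, and
either $s=3$, or $s=2$ and $u=-1$. In particular $u+\ol u\ne0$. We have $\tr c<4$, so
$p$ exactly divides $n$ by Lemma~\ref{L:odd}. The identities \eqref{eq:corr} read
\begin{gather*}
R_0=s+\lambda,\qquad R_1=u+\lambda,\qquad
R_k=\lambda\ \text{ and }\ D_k=2s\quad(k\ne0,\pm1),\\
T=s(p-1)-u-\ol u .
\end{gather*}
If $\lambda=0$, then $\alpha$ is covered by Lemma~\ref{L:families}. So we assume
$\lambda\ne0$. Then every $k\ne0,\pm1$ is a difference of elements of $S$, whence
$X(X-1)\ge p-3$.

We shall use that two roots of unity at distance $1$ have ratio $\zeta_6^{\pm1}$.
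Thus if the values of $\eta$ form an equilateral triangle of side $1$, then $\alpha$
is equivalent to an element of $K_{3p}$.

\subsection{\texorpdfstring{Case: $p\ge11$}{Case: p at least 11}}

\begin{prop}\label{P:11}
In the setting of \S\ref{S:setup}, if $p\ge11$ then $\alpha$ is covered.
\end{prop}

\begin{proof}
We have $X\ge4$ and $P\le\tr T\le3p-1$, so Lemma~\ref{L:patterns} applies. In each of
its five patterns, two values at a distance other than $1$ would make $\tr T>3p-1$.
Hence $T=P$, and so $s=3$ and $u+\ol u=3(p-1)-P$. This rules out $(9,4)$ and $(6,5)$.
The pattern $(7,4)$ gives $c=c_{11}$ and $n=11$. The patterns $(7,3,1)$ and $(7,2,2)$
give $c=c_{33}$ and $c=c_{22}$, with $n\mid33$. Now apply Proposition~\ref{P:count}.
\end{proof}

\subsection{\texorpdfstring{Case: $p=7$}{Case: p=7}}

This case calls for a little plane geometry.

\begin{lemma}\label{L:plane}
Consider the sum of $\calM(b-b')$ over all pairs from a set of distinct cyclotomic
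integers. For three collinear points it is at least $4$. For any four points it is
greater than $7$.
\end{lemma}

\begin{proof}
If the sum for three points is less than $4$, two of the distances are $1$. For
collinear points the third is then $2$, a contradiction.

If the sum for four points is at most $7$, at least four of the six distances are
$1$. If four such pairs form a cycle, the points form a rhombus, the squares of whose
diagonals add up to $4$; the sum is then $8$. Otherwise, after a translation and a
rotation, the points are $0,1,\zeta_6^{\pm1},v$, where $v$ is a root of unity and
$\calM(1-v)=\calM(\zeta_6^{\pm1}-v)=\frac32$. Then $v$ and $v\zeta_6^{\mp1}$ both have
order $10$, which is impossible.
\end{proof}

\begin{prop}\label{P:7}
In the setting of \S\ref{S:setup}, if $p=7$ then $\alpha$ is covered.
\end{prop}

\begin{proof}
We have $X\ge3$. If $s=2$, then $P\le T=14$, which by \eqref{eq:P} and its
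improvement leaves only the patterns $(4,3)$ and $(4,2,1)$. The first would make $T$
divisible by $12$. In the second $P=T$, so the values form an equilateral triangle of
side $1$. Then $n\mid21$, and Proposition~\ref{P:count} applies.

From now on $s=3$. Thus $\tr T\le20$, and for $k=\pm2,\pm3$ we have $D_k=6$ and
$R_k=\lambda$, a nonzero real number. We may translate $S$, and we may reflect it by
applying $\zeta_7\mapsto\zeta_7^{-1}$, which replaces $u$ by $\ol u$.

\smallskip
\emph{Subcase $X\ge5$.} Here $\eta$ takes at least four values. If the pattern is
$(2,2,2,1)$, then $P=18$ and each pair of values occurs at least twice, so
$\tr T>P+2$ by Lemma~\ref{L:plane}. Otherwise $P\ge19$ and $\tr T>P+1$. Both
contradict $\tr T\le20$.

\smallskip
\emph{Subcase $X=3$.} Since $2$ and $3$ are differences of elements of $S$, we may
assume that $S$ is $\{0,1,3\}$ or $\{0,2,4\}$.

In the first case $\eta_3\ol\eta_1=R_2=R_3=\eta_3\ol\eta_0$, so $\eta_0=\eta_1$. Put
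$x=|\eta_0|^2=R_1=u+\lambda$. Then $u=\pm1$, and $R_0=2x+\lambda^2/x=3+\lambda$
becomes $2x^2-(3+u)x+1=0$. This is impossible modulo $2$.

In the second case $R_1=0$, so $\lambda=-u=\pm1$. As $\tr R_0\ge3$, we have
$\lambda=1$, $R_0=4$ and $\eta_0\ol\eta_4=R_3=1$. The two summands $\eta_2\ol\eta_0$
and $\eta_4\ol\eta_2$ of $R_2$ then have sum $1$ and product $|\eta_2|^2$. If
$|\eta_0|=1$, then $|\eta_2|^2=2$ and the summands are $(1\pm\sqrt{-7})/2$, which do
not lie in $K_{n/7}$. Otherwise $\eta_0$ and $\eta_4$ have height at least $\frac32$,
so $|\eta_2|=1$. The summands are then $\zeta_6^{\pm1}$, which contradicts
$|\eta_0|\ne1$.

\smallskip
\emph{Subcase $X=4$, three values.} The pattern $(3,3,1)$ would make $T$, and hence
$u+\ol u$, divisible by $3$; this forces $u+\ol u=0$. So the pattern is $(3,2,2)$ and
$T=6x+6y+4z$, where $x,y,z$ are the squared sides of the triangle of values. Then $2$
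divides $u+\ol u$, so $u=\pm1$ and $3x+3y+2z=9-u$. If $u=1$, then $x=y=z=1$, so
$c=c_7$ and $n\mid21$. If $u=-1$, then $x\ne1$ would force $y=z=1$ on taking traces,
and then $3x=5$. So $x=1$, likewise $y=1$, and $z=2$. The values are then $0,1,\pm i$
after a rotation, so $c=c_{14}$ and $n\mid28$. In both cases
Proposition~\ref{P:count} applies.

\smallskip
\emph{Subcase $X=4$, four or more values.} Now at most one pair of the four nonzero
$\eta_j$ coincide. By looking at the complement of $S$, we may assume that $S$ is
$\{0,1,2,4\}$ or $\{0,h,2h,3h\}$ with $h\in\{1,2,3\}$.

If $S=\{0,1,2,4\}$, then
\begin{align*}
6=D_2&=|\eta_0|^2+|\eta_0-\eta_2|^2+|\eta_2-\eta_4|^2+|\eta_4|^2+2|\eta_1|^2,&
R_2&=\eta_2\ol\eta_0+\eta_4\ol\eta_2,\\
6=D_4&=|\eta_0|^2+|\eta_0-\eta_4|^2+|\eta_4-\eta_1|^2+|\eta_1|^2+2|\eta_2|^2,&
R_4&=\eta_4\ol\eta_0+\eta_1\ol\eta_4.
\end{align*}
Suppose that $\eta_2\notin\{\eta_0,\eta_4\}$. Then all five absolute values in $D_2$
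are $1$. We claim that $\eta_0=\eta_4$. If not, $0,\eta_0,\eta_2,\eta_4$ is a
rhombus, so $\eta_2=\eta_0+\eta_4$ and $R_2=2+2\eta_4\ol\eta_0$; this is real only if
$\eta_2=0$. Given the claim, $R_4$ is real only if $\eta_1=-\eta_4$, and then
$D_4>6$. We conclude that $\eta_2\in\{\eta_0,\eta_4\}$, and hence that
$\eta_4\notin\{\eta_0,\eta_1\}$. The rhombus argument, applied to $D_4$ and $R_4$, now
gives $\eta_0=\eta_1$. This is a second coincidence.

So $S=\{0,h,2h,3h\}$. Call the nonzero values $b_1,b_2,b_3,b_4$ in this order, and
put $Q(b,b')=|b|^2+|b'|^2+|b-b'|^2$. Then
\begin{align*}
R_h&=b_2\ol b_1+b_3\ol b_2+b_4\ol b_3,&
D_h&=|b_1|^2+|b_1-b_2|^2+|b_2-b_3|^2+|b_3-b_4|^2+|b_4|^2,\\
R_{2h}&=b_3\ol b_1+b_4\ol b_2,&D_{2h}&=Q(b_1,b_3)+Q(b_2,b_4),\\
R_{3h}&=b_4\ol b_1,&D_{3h}&=Q(b_1,b_4)+2|b_2|^2+2|b_3|^2.
\end{align*}
If $h=1$ or $3$, then $D_{3h}=6$. This forces $b_1=b_4$ and $|b_j|=1$ for all $j$, so
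$\lambda=1$. For $h=1$, the equation $R_{2h}=1$ gives $b_2=b_3$. For $h=3$, one of the
summands of $R_h=1$ equals $1$. Either way there is a second coincidence.

Thus $h=2$ and $D_h=D_{2h}=6$. Suppose that $b_1=b_3$. Since $R_h$ and $R_{2h}$ are
real, the distinct points $0,b_1,b_2,b_4$ are collinear. We have
\[
6=2|b_1|^2+Q(b_2,b_4)=2|b_1-b_2|^2+Q(b_1,b_4),
\]
so $|b_1|=|b_1-b_2|=1$ by Lemma~\ref{L:plane}. Then $b_2=2b_1$, which makes
$D_{2h}>6$. Hence $b_1\ne b_3$, and by reflection $b_2\ne b_4$. Now $D_{2h}=6$ says
that $0,b_1,b_3$ and $0,b_2,b_4$ are equilateral triangles of side $1$. So $R_0=4$
and $\lambda=1$. One summand of $R_h=1$ equals $1$, so the triangles share a side,
and $n\mid21$. Finally $|1+u|=|R_1|=|R_{3h}|=1$, so $u$ has order $3$ and $c=c_{21}$.
Proposition~\ref{P:count} completes the proof.
\end{proof}

\section{\texorpdfstring{The castles $4$ and $5$}{The castles 4 and 5}}\label{S:d}

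It remains to treat case (d). Let $c\in\{4,5\}$, and let $\ell$ be the prime dividing
$c$. An automorphism that fixes the primes above $\ell$ fixes the ideal $(\alpha)$.
By \eqref{eq:ideal}, it multiplies $\alpha$ by a root of unity. When $\ell\nmid n$
this applies to the Frobenius automorphism $\sigma\colon\zeta_n\mapsto\zeta_n^\ell$.

\subsection{\texorpdfstring{The primes $2$ and $\ell$}{The primes 2 and l}}

\begin{lemma}\label{L:even}
If $n$ is divisible by $2$ or by $\ell$, then $\alpha$ is covered.
\end{lemma}

\begin{proof}
\emph{Case $c=4$.} In Lemma~\ref{L:two} we have $x+y=4$, so $x=2+v+\ol v$ for a root
of unity $v\ne\pm1$, and $\alpha^2=4\epsilon^2v^{\pm1}$. The number $x=|1+v|^2$
divides a rational prime, so the ideal $(x,y)=(x,4)$ contains $2$. Hence
$2\epsilon^2$ is integral, and so is $\alpha/\sqrt2$. By Proposition~\ref{P:a},
$\alpha$ is equivalent to $2$, $\sqrt2\,\beta_7$ or $\sqrt2\,\beta_{15}$.

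\emph{Case $c=5$, $5\mid n$.} Let $n'$ be the part of $n$ prime to $5$, and let
$\rho$ generate the inertia group $\Gal(K_n/K_{n'})$. Then $\rho\alpha=w\alpha$ for a
root of unity $w$. The map $z\mapsto\rho z/z$ is bijective on the roots of unity of
$5$-power order in $K_n$, so we may assume that $w$ has order prime to $5$. Then
$\rho$ fixes $w$, whence $w^4=1$ and $n=5n'$. Writing $\alpha$ in the basis
$\zeta_5,\dots,\zeta_5^4$, we find that it is a cyclotomic integer times the Gauss
sum of a nontrivial character modulo $5$. The Gauss sum has absolute value $\sqrt5$,
so the first factor is a root of unity. Thus $\alpha$ is equivalent to $\sqrt5=B_1$
or to the entry of level $20$.

\emph{Case $c=5$, $5\nmid n$, $4\mid n$.} In Lemma~\ref{L:two} we have $x+y=5$. Since
$\sigma$ preserves degrees and multiplies $\alpha$ by a root of unity, it fixes or
exchanges $x$ and $y$. Apply Theorem~\ref{T:RW} to $a_0$. After exchanging $x$ and
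$y$ if necessary, $x$ is $(5+\sqrt{13})/2$, $(5+\sqrt{21})/2$, or $2+v+\ol v$ for a
root of unity $v$. Suppose that $x=2+v+\ol v$ is irrational, so that $v\in K_n$. Then
$\sigma x=x$ would give $v^5=v^{\pm1}$, making $x$ rational; and $\sigma x=y$ would
give $\tr x=\frac52$, so that $v$ has order $10$, contrary to $5\nmid n$. Hence
\[
\{x,y\}=\{1,4\},\quad\{2,3\},\quad\bigl\{\tfrac{5\pm\sqrt{21}}2\bigr\}
\quad\text{or}\quad\bigl\{\tfrac{5\pm\sqrt{13}}2\bigr\}.
\]
Each pair is coprime, so $\sqrt x$ is cyclotomic and $\alpha\equiv\sqrt x+i\sqrt y$.
The first three pairs give $A_1$, $\sqrt2+\sqrt{-3}$ and $[14,6]$. For the last,
$\QQ(\sqrt x)$ is not Galois, because $xy=3$ is not a square in $\QQ(\sqrt{13})$.
\end{proof}

For the rest of this section $n$ is odd and prime to $\ell$. Then $\ell-1$ is prime
to $n$, so after multiplying $\alpha$ by a root of unity we may assume that
\begin{equation}\label{eq:frob}
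\sigma\alpha=\pm\alpha .
\end{equation}
For a prime $p\mid n$, let $f$ be the order of $\ell$ modulo $p$.

\subsection{Higher prime powers}

\begin{lemma}\label{L:squarefree}
The minimal level $n$ is squarefree.
\end{lemma}

\begin{proof}
Suppose that $p^2\mid n$. By Lemma~\ref{L:odd}, $\sum|a_j|^2=c$ and $3\le X\le5$. By
\eqref{eq:frob}, $\sigma a_j=\pm a_{\ell j}$. Hence $f\le5$, and $\sigma^{2f}$ fixes
every $a_j$.

Suppose that $\calM(a_j)<2$ for some nonzero $j\in S$. Then $a_j$ is a root of unity
or a sum of two, and in the latter case it determines the two summands. So any
extension of $\sigma^{4f}$ fixes these roots of unity. One of them has order
divisible by $p^2$, since $j\ne0$. Thus $p^2$ divides $\ell^{4f}-1$, and hence
$\ell^f-1$. But for $f\le5$ the numbers $\ell^f-1$ are $1,3,7,15,31$ and
$4,24,124,624,3124$, none of which has an odd square factor greater than $1$.

So $\calM(a_j)\ge2$ for all nonzero $j\in S$. This forces $c=5$, $X=3$, $p=3$ and
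$|a_0|=1$. Then $x=|a_1|^2$ satisfies $x+\sigma x=4$, so $x=2+v+\ol v$ for a root of
unity $v$. If $x$ were irrational, then $v\in K_n$ and $v^5=-v^{\pm1}$, so $4$ would
divide $n$. Hence $|a_1|^2=|a_2|^2=2$. Divide $\alpha$ by $a_0$. The equation $C_1=0$
becomes $a_1+\ol a_2=-a_2\ol a_1$, and comparing absolute values gives
$a_1a_2=\pm2i$. This is impossible for odd $n$.
\end{proof}

\subsection{Large primes}

Let $p\mid n$. By \eqref{eq:corr}, $P\le T=c(p-1)$. By \eqref{eq:frob},
multiplication by $\ell$ permutes the fibres of $\eta$. We first dispose of the case
where $\eta$ is as symmetric as a quadratic Gauss sum.

\begin{lemma}\label{L:quadratic}
Suppose that $\eta$ is constant on the nonzero squares and on the nonsquares modulo
$p$. If $p\ge11$, or if $p=7$, $c=5$ and $n\mid3\cdot7\cdot13$, then
$\alpha\equiv[4c-p,p]$.
\end{lemma}

\begin{proof}
We have $2\alpha=a+b\sqrt{p^*}$, where $p^*=\pm p\equiv1\pmod4$,
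$a,b\in\ZZ[\zeta_{n/p}]$ and $b\ne0$. Changing the sign of $\sqrt{p^*}$ does not
change $c$, so the two terms are perpendicular and $4c=|a|^2+p|b|^2$. The castle of
$b$ is thus at most $4c/p<3$. By Kronecker's theorem $|b|^2$ is $1$, $2$ or
$\tau^{\pm2}$. If $p\ge11$ the castle is less than $2$, so $|b|=1$. If $p=7$ then
$b\in K_{39}$, which excludes $\tau^{\pm2}$ and, by Proposition~\ref{P:a}, also $2$.
So $b$ is a root of unity, and the claim follows.
\end{proof}

\begin{lemma}\label{L:large}
If $c=4$ and $p\ge11$, or if $c=5$ and $p\ge17$, then $\alpha$ is covered.
\end{lemma}

\begin{proof}
\emph{Case $(c,p)=(4,11),(4,13),(5,17)$.} Here $\ell$ is a primitive root. So the
fibres of $\eta$ are $\{0\}$ and the cosets of a subgroup of $(\ZZ/p)^\times$ of some
index $\nu\ge2$. Thus
\[
c\ge\frac{P}{p-1}=1+\frac{p-1}2\Bigl(1-\frac1\nu\Bigr).
\]
If $\nu\ge3$ this gives $p\le3c-2$, which is false. So $\nu=2$, and
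Lemma~\ref{L:quadratic} gives $[5,11]$, $[3,13]$ or $[3,17]$.

In the other cases \eqref{eq:P} gives $X\le2c-1<p/2$. So the zero fibre is the only
largest one, $\ell S=S$, and $f\le X$. Moreover $X(p-X)\le c(p-1)$.

\emph{Case $c=4$, $p\ge17$.} We have $5\le f\le X\le7$, so $5(p-5)\le4(p-1)$ and
$p\le19$. But $f=8$ for $p=17$, and $f=18$ for $p=19$.

\emph{Case $c=5$, $p=19$.} Here $f=X=9$, so $P=90=T$ and $\eta$ is constant on $S$,
which is the set of nonzero squares or of nonsquares. Lemma~\ref{L:quadratic} gives
$[1,19]$.

\emph{Case $c=5$, $p\ge23$.} Now $f\le X\le6$, and $X\le5$ if $p>31$. From
$p\mid5^f-1$ we get $(p,f)=(31,3)$ or $(71,5)$. If $X\le5$, then $X(X-1)<p-1$, so
$\lambda=0$ in \eqref{eq:corr} with $\gamma_0=c$, and there is no unique difference.
But after conjugating, $S$ is $\{1,5,25\}$ or $\{0,1,5,25\}$ modulo $31$, or
$\{1,5,25,54,57\}$ modulo $71$, and in each case $4$ is a unique difference.

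So $p=31$, $X=6$ and $P=150=T$. Then $\alpha\equiv\sum_{j\in S}\zeta_{31}^j$ and
$\lambda=1$, so all differences are unique. Put $H=\{1,5,25\}$. As $3$ is a primitive
root, we may conjugate so that $S=H\cup3^jH$ with $1\le j\le5$. The values
$j=1,2,4,5$ are excluded by the repeated differences
\[
3-1=15-13,\qquad9-5=5-1,\qquad19-10=10-1,\qquad6-5=26-25 .
\]
Only one class remains, and it must be that of the entry of level $31$.
\end{proof}

\subsection{Small primes}

\begin{prop}\label{P:d}
If $c\in\{4,5\}$, then $\alpha$ is covered.
\end{prop}

\begin{proof}
By Lemmas~\ref{L:even}, \ref{L:squarefree} and~\ref{L:large}, we may assume
\eqref{eq:frob}, with $n\mid105$ if $c=4$ and $n\mid3\cdot7\cdot11\cdot13$ if $c=5$.
In the first case Proposition~\ref{P:count} applies.

Let $c=5$. The orders of $5$ modulo $3,7,11,13$ are $2,6,5,4$. If $11\mid n$, then
$\sigma^{12}$ fixes $\alpha$ and $K_{n/11}$, and it generates the squares modulo
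$11$. So Lemma~\ref{L:quadratic} gives $[9,11]$. If $11\nmid n$ and $7\mid n$, the
same argument with $\sigma^4$ and $p=7$ gives $[13,7]$.

Finally suppose that $\alpha\in K_{39}$, and let $\fp$ be a prime of $K_{39}$ above
$13$; its residue field is $\mathbb F_{13}$. Complex conjugation agrees with $\sigma$
on $\omega$, so the two differ by an element of the inertia group of $\fp$. Hence
\[
5=\alpha\ol\alpha\equiv\alpha\cdot\sigma\alpha=\pm\alpha^2\pmod\fp .
\]
Neither $5$ nor $-5$ is a square modulo $13$, so this case does not occur.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The assertions about the entries follow from Proposition~\ref{P:table}. Let
$\alpha\ne0$ have castle less than $5.01$, so that $c=|\alpha|^2$ is conjugate to a
number listed in Theorem~\ref{T:RW}.

If $c$ is $c_2=1$, $(5+\sqrt{21})/2$, or a unit of the form $|1+\zeta_N|^2$, then
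\eqref{eq:ideal} shows that $\alpha$ is equivalent to $1$, $(\sqrt3+\sqrt7)/2$ or
$1+\zeta_N$. A nonzero nonunit of the form $|1+\zeta_N|^2$ is conjugate to $d_q$ for
a prime power $q$. We have $d_2=c_6=4$, $d_3=c_4=3$, $d_4=c_3=2$ and $c_1=5$, and
$d_5$ is conjugate to $c_5$. So every remaining $c$ appears in
Table~\ref{tab:cases}. Case (a) is Proposition~\ref{P:a}, and case (b) is
Proposition~\ref{P:b}. Case (c) is settled by \S\ref{S:setup} and
Propositions~\ref{P:13}, \ref{P:11} and~\ref{P:7}. Case (d) is
Proposition~\ref{P:d}.
\end{proof}

\end{document}
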